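\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bW}{\mathbf W}
\newcommand{\bA}{\mathbf A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\Po}{\mathfrak P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\Imp}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Kuramoto model on arbitrary signed graphs.\\
Global stability of the incoherent state and global dynamics at the onset of synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

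\begin{document}
\maketitle

\begin{abstract}
Chiba and Medvedev showed that the incoherent state of the Kuramoto model on a graphon is linearly asymptotically stable between two transition points $K_c^\pm$. They also derived, formally, the pitchfork bifurcation at these points.

We prove nonlinear and global versions of both results. For Gaussian frequencies and an arbitrary signed graphon, every solution converges to the incoherent state for every $K\in[K_c^-,K_c^+]$. Slightly outside this interval, every solution approaches the set of steady states. If the critical eigenvalue is simple, an open dense set of initial densities converges to the bifurcating circle, and all the others converge to incoherence. For general even unimodal frequency densities, the same holds for positive semidefinite graphons. For all graphons and all $K$, we show that isolated minima of an explicit energy are nonlinearly stable. The results are illustrated with nonnegative, translation invariant, and small-world graphons.
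\end{abstract}

\section{Introduction}

A large population of coupled phase oscillators with random frequencies stays incoherent until the coupling reaches a critical strength, and then begins to synchronize. Kuramoto \cite{Kur} computed the critical strength and the branch of partially synchronized states that it generates. Whether these states attract the solutions of the mean field equation became a central question of the subject \cite{Str}.

For all-to-all coupling, the local theory is well developed. Nonlinear stability of the incoherent state and the center manifold reduction are treated in \cite{Chi,Die16,FGG}. Stability of partially synchronized states is treated in \cite{MS,DFG,Die17}; see the survey \cite{DF}. The global result closest to ours is due to Dietert \cite{Die16}. He showed that the order parameter is square integrable in time for large initial data when $K<2/\int_0^\infty|\hat g|$, where $g$ is the frequency density. For Gaussian $g$, this is the whole subcritical range of the all-to-all model.

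The mean field theory on graphs was developed by Chiba and Medvedev \cite{CM1,CM2}. Theorem~4.1 of \cite{CM2} gives asymptotic stability of the incoherent state for the \emph{linearized} equation, for analytic data and $0\le K<K_c^+$. The bifurcation at $K_c^+$ is computed there under the assumption that a center manifold exists, and is tested numerically in \cite{CMM}. In this paper we treat the nonlinear equation, with no smallness or smoothness assumption on the initial density.

Let $I=[0,1]$ and $\Sp=\R/2\pi\mathbb Z$. Let $W:I^2\to[-1,1]$ be measurable and symmetric, and put $\bW f(x)=\int_IW(x,y)f(y)dy$. The mean field equation of \cite{CM1} is
\begin{equation}\label{MF}
\partial_t\rho+\partial_\theta\big\{\rho\,\big(\omega+K\Imp(he^{-i\theta})\big)\big\}=0,\qquad h=\bW r,\qquad
r(t,x)=\int_\R\int_\Sp e^{i\theta}\rho(t,\theta,\omega,x)g(\omega)\,d\theta d\omega .
\end{equation}
Throughout, $g$ is an even Schwartz probability density, nonincreasing on $[0,\infty)$, with $g''(0)<0$. We write $\hat g(s)=\int e^{i\omega s}g\,d\omega$. The initial density $\rho^0$ is any element of
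\[
\cP=\Big\{\rho^0\in L^1(g\,d\theta d\omega dx):\ \rho^0\ge0,\ \int_\Sp\rho^0d\theta=1\Big\}.
\]
The incoherent state is $\rho_u=1/(2\pi)$. The substitution $(K,W)\mapsto(-K,-W)$ allows us to assume $K\ge0$. With $\mu_{max}\ge0$ the top of the spectrum of $\bW$, the transition point is
\[
K_c^+=\frac{2}{\pi g(0)\mu_{max}}\in(0,\infty].
\]
The other transition point, $K_c^-$, is minus the corresponding number for $-W$.

As in \cite{CM2}, convergence is tested against holomorphic functions. Let $\cB$ be the set of continuous functions $F(\xi,\omega)$ on $\{|\xi|\le1,\ \Imp\omega\ge0\}$ that are holomorphic in the interior and satisfy $|F|\le1$. Put
\[
\|\rho\|_*=\int_I\sup_{F\in\cB}\Big|\int_\R\int_\Sp F(e^{i\theta},\omega)\rho(d\theta,\omega,x)g(\omega)d\omega\Big|\,dx .
\]
This seminorm is at most the $L^1$ norm. It controls the $L^1(I)$ norm of every Fourier coefficient of the phase distribution, and hence $\|h\|_\infty$.

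The global results hold under any one of the following hypotheses.
\begin{itemize}
\item[(A)] $g$ is Gaussian and $W$ is arbitrary.
\item[(B)] $\bW$ is positive semidefinite and $g$ is arbitrary.
\item[(C)] $\hat g\ge0$ and $\|\bW\|=\mu_{max}$. The latter holds if $W\ge0$.
\end{itemize}
The main case is (A). It allows negative eigenvalues of any size, so an estimate through $\|\bW\|$ cannot reach $K_c^+$. It is also invariant under $W\mapsto-W$, so it covers both transition points.

In Section~\ref{sec.asympt}, we prove that \emph{every} solution converges to $\rho_u$ for $0\le K\le K_c^+$ (Theorem~\ref{thm.asympt}). The range is optimal by Theorem~\ref{thm.meagre}. In Section~\ref{sec.stab}, which needs none of (A)--(C), we prove a variational stability criterion valid for all $K$ (Theorem~\ref{thm.stab}). It shows that the synchronized branch on a connected nonnegative graphon, and the twisted branches of \cite[\S6]{CM2}, are stable for \emph{all} $K>K_c^+$. In Section~\ref{sec.bif}, we describe the fate of every solution for $K$ in an interval $(K_c^+,K_*)$ (Theorem~\ref{thm.bif}). This proves the pitchfork formula of \cite{CM2} and shows that it governs generic large data.

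We do not prove convergence of every solution for $K\ge K_*$, and $K_*$ is not explicit. Outside (A)--(C), our stability results are local. Convergence to a circle of steady states is understood up to rotation.

Several of the tools are known. The M\"obius structure of the characteristics and the attracting family of Poisson kernels come from \cite{WS,MMS,OA}. The nonlinear Plancherel identity belongs to the theory of Krein systems \cite{Den,TT}, and the sum over harmonics in Lemma~\ref{lem.planch} is related to the energy of \cite{Die16}. The use of the time derivative as a multiplier follows Popov \cite{Pop}; see also \cite{Ang}. The main new ingredients are the Gaussian dissipation inequality \eqref{dissA} and the energy inequality of Lemma~\ref{lem.slow}.

\section{Preliminaries}\label{sec.prelim}

Put
\[
\bA=\tfrac K2\bW,\qquad q=\bA r,\qquad D(\lambda)=\int_0^\infty\hat g(s)e^{-\lambda s}ds,\qquad D_0=D(0)=\pi g(0).
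\]
Thus $K\le K_c^+$ means $D_0\bA\le1$. We keep $K$ in a bounded interval, so that $|q|\le Q$. Unless stated otherwise, constants depend only on $g$ and $Q$. We write $u\cdot v=\Rep(\bar uv)$, and $(\cdot,\cdot)$, $\|\cdot\|$ for the real inner product and the norm of $L^2(I;\C)$. Further,
\[
\varpi_n(s)=(1+s)^{-n},\qquad (f*u)(t)=\int_0^\infty f(s)u(t-s)ds .
\]
The Hardy spaces $H^2,H^\infty$ refer to the upper half-plane, and $b=\Imp\omega$.

\subsection{The Riccati equation}

In the variable $\xi=e^{i\theta}$, the characteristics of \eqref{MF} are
\begin{equation}\label{ric}
\dot\xi=i\omega\xi+q-\bar q\xi^2 .
\end{equation}
The usual contraction argument for $r\in C([0,T];L^\infty(I))$ gives a unique global solution of \eqref{MF}, transported by this flow. On bounded time intervals, $q\in L^\infty$ and $\rho\in L^1$ depend continuously on $\rho^0\in\cP$.

We now regard $q:\R\to\C$, $|q|\le Q$, as a given measurable input, and allow $|\xi|\le1$, $b\ge0$. Since
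\begin{equation}\label{mod}
\tfrac{d}{dt}|\xi|^2=-2b|\xi|^2+2(1-|\xi|^2)\,q\cdot\xi,
\end{equation}
the flow $M_{s,t}(\xi;\omega)$ preserves the closed and the open unit disc. It is holomorphic in $(\xi,\omega)$.

Fix $0<c_0\le1/(2+2Q)$, and let $b>0$, $b_*=\min(b,1)$. By \eqref{mod}, the disc $|\xi|^2\le1-c_0b_*$ is forward invariant. Two solutions $\xi,\xi'$ in this disc, with inputs $q,q'$, satisfy
\begin{equation}\label{diff}
(\xi-\xi')(t)=G(t,t_0)(\xi-\xi')(t_0)+\int_{t_0}^tG(t,s)\big[(q-q')-\xi\xi'\,\overline{(q-q')}\big](s)\,ds,
\end{equation}
where $G(t,s)=\exp\int_s^t(i\omega-\bar q\xi-\bar q'\xi')$. By \eqref{mod}, $\frac d{dt}\log(1-|\xi|^2)\ge-2q\cdot\xi$. Hence
\begin{equation}\label{Gbound}
|G(t,s)|\le(c_0b_*)^{-1}e^{-b(t-s)} .
\end{equation}
It follows that $m_q(t,\omega)=\lim_{s\to-\infty}M_{s,t}(0;\omega)$ exists, solves \eqref{ric}, and lies in the unit ball of $H^\infty$. Using its boundary values, we define the response to $q$:
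\[
\cN[q](t)=\int_\R m_q(t,\omega)g(\omega)d\omega .
\]
For constant $q$, $m_q$ is the fixed point
\[
\beta(q,\omega)=\frac{2q}{\sigma-i\omega},\qquad \sigma=\sqrt{4|q|^2-\omega^2}=2\bar q\beta-i\omega .
\]
By \eqref{mod}, $q\cdot\beta\ge0$, so $\Rep\sigma\ge b$.

For each Schwartz function $\varphi$ there is a complex measure $\chi_\varphi$ on $\{0<b\le1\}$ such that
\begin{equation}\label{chi}
\int_\R u\varphi\,d\omega=\int u\,d\chi_\varphi\quad(u\in H^\infty),\qquad \int(1+|\omega|)b^{-8}d|\chi_\varphi|<\infty .
\end{equation}
To see this, apply Stokes' formula to $u$ times the almost analytic extension $\sum_{j\le8}\varphi^{(j)}(\Rep\omega)(ib)^j/j!$, cut off before $b=1$. We write $\chi=\chi_g$, and we use $e^{-bs}\le Cb^{-n}\varpi_n(s)$ for $0<b\le1$.

Let $\Po(m)$ denote the Poisson measure on $\Sp$ with barycenter $m$, which is a point mass if $|m|=1$.

\begin{lem}\label{lem.resp}
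(a) There are real-linear maps $k_{q,q'}(t,s):\C\to\C$, of norm at most $C\varpi_6(s)$, such that
\[
\cN[q](t)-\cN[q'](t)=\int_0^\infty k_{q,q'}(t,s)(q-q')(t-s)ds .
\]
For constant $q=q'=q_0$, the kernel is $k_{q_0}(s)v=\int e^{-\sigma s}(v-\beta^2\bar v)d\chi$. In particular, $k_0=\hat g$.

(b) For each $\epsilon>0$ there are $\delta,T_\epsilon>0$ with the following property. If $q,q'$ are within $\delta$ of a constant $q_0$ on $[t-T_\epsilon,t]$, then $|k_{q,q'}(t,s)-k_{q_0}(s)|\le\epsilon\varpi_5(s)$ for all $s\ge0$.

(c) The derivative $\frac d{dt}\cN[q]$ is bounded, and
$|\frac d{dt}(\cN[q]-\cN[q'])|\le C|q-q'|+C\varpi_6*|q-q'|$. For inputs depending on $x\in I$,
\[
\|\Po(m_q(t))-\Po(m_{q'}(t))\|_*\le C\int_I(\varpi_5*|q-q'|)(t)\,dx .
\]
\end{lem}

\begin{proof}
For (a), let $t_0\to-\infty$ in \eqref{diff} and integrate against $\chi$. For (b), large $s$ is covered by (a). If the inputs tend to a constant locally uniformly, then $m_q,m_{q'}\to\beta$ by \eqref{diff}. The kernels then converge uniformly for bounded $s$, by dominated convergence. For (c), use $\frac d{dt}\cN[q]=\int(i\omega m_q+q-\bar qm_q^2)d\chi$. Also use that $\int F\,d\Po(m)=F(m,\omega)$ for $F\in\cB$, and that $F(\cdot,\omega)$ has Lipschitz constant $C/b$ on the invariant disc.
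\end{proof}

\subsection{Complete trajectories}

\begin{lem}\label{lem.forget}
Let $\rho$ solve \eqref{MF} with $\rho^0\in\cP$. Extend $q$ to $t<0$ in any way with $|q|\le Q$. Then $\|\rho(t)-\Po(m_q(t))\|_*$ is bounded by its initial value and tends to $0$.
\end{lem}

\begin{proof}
Fix $x$ and $F\in\cB$, and put $F_t(\xi,\omega)=F(M_{0,t}(\xi;\omega),\omega)$. Then $F_t\in\cB$, and testing the difference at time $t$ with $F$ is the same as testing it at time $0$ with $F_t$. This gives the bound.

For fixed $|\xi|<1$, \eqref{diff} and \eqref{Gbound} with small $c_0$ show that $e^{-i\omega t}(F_t(\xi,\omega)-F_t(0,\omega))$ is bounded in the upper half-plane. It is at most $2$ on $\R$, hence everywhere. So
\[
F_t(\xi,\omega)=F_t(0,\omega)+2e^{i\omega t}\tilde F(\xi,\omega),\qquad\tilde F\in\cB .
\]
The first term drops out, since both measures have unit mass in $\theta$. Approximate $g\rho^0$ in $L^1$ by finite sums $\sum e^{ik\theta}\varphi_k(\omega)$, and $g$ by $\varphi$, where the Fourier transforms of $\varphi_k,\varphi$ belong to $C_c^\infty$. For such $\varphi$ and large $t$, $\int e^{i\omega t}u\varphi\,d\omega=0$ for all $u\in H^\infty$. Thus the contribution of $\tilde F$ tends to $0$ uniformly in $F$. Dominated convergence in $x$ finishes the proof.
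\end{proof}

Let $\cE_K$ be the set of continuous $r:\R\to L^\infty(I)$, $|r|\le1$, such that $r(\cdot,x)=\cN[\bA r(\cdot,x)]$ for a.e.\ $x$. We call them \emph{complete trajectories}. They are $C^1$ in time.

\begin{lem}\label{lem.comp}
Let $K_n\to K$ and $|r_n|\le1$. Suppose $\|r_n(t)-\cN[\bA_nr_n](t)\|\to0$ locally uniformly in $t\in\R$. Then a subsequence of $r_n$ converges in $L^2(I)$, locally uniformly in $t$, to an element of $\cE_K$. If $r_n\in\cE_{K_n}$, then $r_n$ and $\dot r_n$ converge in $L^\infty(I)$, locally uniformly in $t$.
\end{lem}

\begin{proof}
The functions $\cN[\bA_nr_n]$ are uniformly Lipschitz in $t$, and $\bW$ is compact. By the Arzel\`a--Ascoli theorem, $q_n=\bA_nr_n$ converges in $L^2$ along a subsequence. By Lemma~\ref{lem.resp}, so does $r_n$, and the limit satisfies the equation. Since $\bW:L^2\to L^\infty$ is bounded, $q_n$ converges in $L^\infty$. Now apply Lemma~\ref{lem.resp} again.
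\end{proof}

For a solution of \eqref{MF}, extended by $r=0$ for $t<0$, let $\Omega$ be the set of limits of $r(\cdot+t_n)$ with $t_n\to\infty$. By the last two lemmas, $\Omega$ is a nonempty, compact, translation invariant subset of $\cE_K$.

\subsection{Steady states}

The response to a constant input is
\begin{equation}\label{R}
R(q)=\int\beta g\,d\omega=2q\int_{-1}^1g(2|q|u)\sqrt{1-u^2}\,du=D_0q+\tfrac\pi2g''(0)|q|^2q+O(|q|^5).
\end{equation}
For $s>0$, \eqref{R} gives $(R(s)/s)'<0$. Also $R(s)=\int g\,(1-\omega^2/4s^2)_+^{1/2}d\omega$, so $R'(s)>0$ and $\int_0^\infty(1-R)<\infty$. Thus $R$ is a diffeomorphism of $\C$ onto the open disc, and it is the gradient of the convex function $P(q)=\int_0^{|q|}R$. The Legendre transform $P^*$ is continuous on the closed disc, and $\nabla P^*=R^{-1}$ inside.

The constant elements of $\cE_K$ form the compact set
\[
S_K=\{r:\ r=R(\bA r)\},
\]
on which the $L^2$ and $L^\infty$ topologies agree. Each $r\in S_K$ gives the steady state $\rho_r=\Po(\beta(\bA r(x),\omega))$ of \eqref{MF}. These are $\rho_0=\rho_u$ and the partially synchronized states of \cite{CM2}. By \eqref{chi}, $\rho_r$ is the $\|\cdot\|_*$-limit of the densities $\Po((1-\epsilon)\beta)\in\cP$. For $Z\subset S_K$, put $\dist(\rho,Z)=\inf_{r\in Z}\|\rho-\rho_r\|_*$. Lemmas~\ref{lem.resp}(c) and \ref{lem.forget} give
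\begin{equation}\label{conv}
\Omega\subset Z\subset S_K\quad\Longrightarrow\quad\dist(\rho(t),Z)\to0 .
\end{equation}
The \emph{energy} is
\[
\cF(r)=\int_IP^*(r)\,dx-\tfrac12(\bA r,r),\qquad|r|\le1 .
\]

\begin{lem}\label{lem.steady}
(a) $\cF$ attains its minimum, and all minimizers lie in $S_K$. For $K>K_c^+$, the minimum is negative.

(b) The set $\cF(S_K)$ has measure zero.

(c) If $r\in S_K\setminus\{0\}$ and the Hessian $R'(\bA r)^{-1}-\bA$ has kernel $\R\,ir$, then the circle $\{e^{i\phi}r\}$ is isolated in $S_K$.
\end{lem}

\begin{proof}
(a) $\cF$ is weakly lower semicontinuous. Let $r$ be a minimizer, $q=\bA r$, and $r'=R(q)$. Moving from $r$ toward $r'$ and using convexity gives $\int(P^*(r')-q\cdot r')\ge\int(P^*(r)-q\cdot r)$. Since $r'$ is the unique pointwise minimizer of this integrand, $r=r'$. For $K>K_c^+$, the Hessian $D_0^{-1}-\bA$ at $0$ has a negative direction in $L^\infty$.

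(b), (c) The map $r\mapsto r-R(\bA r)$ is smooth on $L^\infty$. The operator $R'(q)\bA$ has compact square there, so the derivative is Fredholm. Hence $S_K$ lies locally in a smooth manifold whose dimension is that of the kernel. This gives (c). The points of $S_K$ are critical points of the restriction of $\cF$ to this manifold, so Sard's theorem gives (b).
\end{proof}

\section{The nonlinear spectral theory}\label{sec.spectral}

In this section, $q$ is a bounded scalar input with compact support. We put
\[
m=m_q,\qquad r_l=\int m^lg\,d\omega,\qquad r=r_1,\qquad z=m(\cdot,iD_0),\qquad y=|z|^2,\qquad p=D_0^2 .
\]
Time integrals are over $\R$.

\begin{thm}\label{thm.diss}
If $g$ is the standard Gaussian density and $C_0=4-8/\pi$, then
\begin{equation}\label{dissA}
\int\big[q\cdot\dot r+C_0(D_0\,q\cdot r-|r|^2)\big]dt\ge\frac1{100}\int y^2dt .
\end{equation}
For general $g$, there is $c=c(g)>0$ such that
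\begin{align}
\int(D_0|q|^2-q\cdot r)\,dt&\ge c\int y^2dt,\label{dissB}\\
\int(D_0^2|q|^2-|r|^2)\,dt&\ge c\int y^2dt\qquad\text{if }\hat g\ge0.\label{dissC}
\end{align}
\end{thm}

The proof uses three lemmas. The first is a family of exact identities. The other two compare the Gaussian density with the Cauchy density, whose response is $z$.

\subsection{The Plancherel identities}

For $F$ in the Hardy space $H^2_-$ of the lower half-plane and $u\in H^2$, put $\Lambda_F(u)=\frac1{2\pi}\int Fu\,d\nu$. We need two examples. For $\Imp\zeta>0$, the function $F_\zeta(\nu)=1/(i(\nu-\zeta))$ gives $\Lambda_{F_\zeta}(u)=u(\zeta)$. The function
\[
F_g(\nu)=D(i\nu)=\pi g(\nu)-i\,d(\nu),\qquad d(\nu)=\int_0^\infty\hat g(s)\sin\nu s\,ds,
\]
gives $\Lambda_{F_g}(u)=\int ug$, because $F_g+\bar F_g=2\pi g$ and $\int\bar F_gu=0$.

\begin{lem}\label{lem.planch}
There is a measure $\gamma\ge0$ on $\R$, with bounded density, such that
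\begin{gather}
\int|q|^2dt=\int d\gamma,\qquad \int q\cdot r\,dt=\int\pi g\,d\gamma,\label{P1}\\
\int q\cdot\dot r\,dt=\int(\nu d(\nu)-1)\,d\gamma+\int\big(|q|^2-\Rep(\bar q^2r_2)\big)dt,\label{P2}\\
\int\sum_{l\ge1}|\Lambda_F(m^l)|^2dt=\int|F|^2d\gamma\qquad(F\in H^2_-).\label{P3}
\end{gather}
\end{lem}

\begin{proof}
Let $L(t,\omega)=\int_{-\infty}^t\bar qm\,ds$ and $L=L(\infty,\cdot)$. These functions are bounded and holomorphic for $b>0$, and continuous up to $\R$. By \eqref{mod},
\begin{equation}\label{ReL}
2\Rep L(t,\nu)=-\log(1-|m(t,\nu)|^2)\ge|m(t,\nu)|^2,\qquad\nu\in\R .
\end{equation}
By \eqref{ric}, $b\,m(\cdot,ib)\to q$ in $L^2$ as $b\to\infty$, so $bL(ib)\to\int|q|^2$. The Poisson representation of $\Rep L$ now gives
\[
L(\zeta)=\int F_\zeta\,d\gamma,\qquad d\gamma=\pi^{-1}\Rep L(\nu)\,d\nu,\qquad\int d\gamma=\int|q|^2dt .
\]
Applied to $q\one_{(-\infty,t]}$, this and \eqref{ReL} show that $m(t,\cdot)\in H^2$, with
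\begin{equation}\label{mH2}
\int|m(t,\nu)|^2d\nu\le2\pi\int_{-\infty}^t|q|^2ds .
\end{equation}
Next, $\int q\cdot r\,dt=\int g\Rep L$, which completes \eqref{P1}. We have $\dot r=\int i\omega gm\,d\omega+q-\bar qr_2$. The representation of $L$ at $\zeta=\omega+i0$ gives $\int i\omega gL\,d\omega=\int(i\nu F_g-1)d\gamma$. This proves \eqref{P2}.

For $m_j=m(t,\zeta_j)$ with $\Imp\zeta_j>0$, \eqref{ric} gives
\[
\tfrac d{dt}(m_1\bar m_2)=i(\zeta_1-\bar\zeta_2)m_1\bar m_2+(\bar qm_1+q\bar m_2)(1-m_1\bar m_2).
\]
Divide by $1-m_1\bar m_2$ and integrate:
\[
\int\sum_{l\ge1}(m_1\bar m_2)^ldt=\frac{L(\zeta_1)+\overline{L(\zeta_2)}}{-i(\zeta_1-\bar\zeta_2)}=\int F_{\zeta_1}\bar F_{\zeta_2}\,d\gamma .
\]
So \eqref{P3} holds on the span of the $F_\zeta$. This span is dense in $H^2_-$, and $\gamma$ has bounded density. Hence \eqref{P3} extends to all $F$.
\end{proof}

Multiplying \eqref{mod} for $z$ by $(1-y)^{j-1}$ and integrating, we also get
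\begin{equation}\label{zid}
\int(1-y)^j\,q\cdot z\,dt=D_0\int(1-y)^{j-1}y\,dt,\qquad j=0,2 .
\end{equation}

\subsection{The Gaussian density}

In this subsection, $g$ is the standard Gaussian density. Then $p=\pi/2$, $C_0=4-4/p$, and
\[
\pi g(\nu)=D_0e^{-\nu^2/2},\qquad d(\nu)=e^{-\nu^2/2}\int_0^\nu e^{u^2/2}du .
\]
Put $\kappa=3p-4>0$ and $F_0=F_{iD_0}=1/(D_0+i\nu)$.

\begin{lem}\label{lem.symbol}
For all real $\nu$,
\[
\nu d(\nu)-1+C_0D_0\pi g(\nu)\ge4|F_g-F_0|^2+\kappa|F_0|^2 .
\]
\end{lem}

\begin{proof}
Put $s=\nu^2$, $J=\nu d\,e^s$, and $U=d^2e^s$. The difference of the two sides, multiplied by $(p+s)e^s$, equals
\[
\Psi=(p+8+s)J-(s+4p)e^s+4\big[p(p+1)+(p-1)s\big]e^{s/2}-4(p+s)(p+U).
\]
We show that all Taylor coefficients of the entire function $\Psi=\sum\psi_ns^n/n!$ are nonnegative. We have $2sJ'=(1+s)J+se^s$ and $sU'=J$. So $J=\sum_{n\ge1}j_ns^n/n!$ and $U=\sum_{n\ge1}(j_n/n)s^n/n!$, where
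\[
j_1=1,\qquad j_n=\frac{n(1+j_{n-1})}{2n-1}.
\]
Thus $\psi_0=0$, $\psi_1=(2p-3)(p-1)>0$, and for $n\ge2$,
\[
\psi_n=\Big(p+8-\frac{4p}n\Big)j_n+\frac{n(n-5)}{n-1}j_{n-1}-n-4p+2^{2-n}\big[p(p+1)+2n(p-1)\big].
\]
The first values, with $\psi_n$ rounded to two decimals, are
\[
\begin{array}{c|cccccc}
n&2&3&4&5&6&7\\ \hline
j_n&4/3&7/5&48/35&83/63&292/231&523/429\\
\psi_n&0.61&0.92&0.97&0.89&0.75&0.62
\end{array}
\]
The recursion gives $j_n\ge(n-1)/(n-2)$ for $n\ge6$, by induction. For $n\ge8$, we drop the last term of $\psi_n$ and obtain
\[
\psi_n\ge5-3p+\frac{8-p}{n-2}-\frac{2p}n-\frac2{n-1}-\frac3{n-3}\ge5-3p-\frac{3p-3}{n-2}\ge\frac{11-7p}2>0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem.harnack}
At every time, $1-|r_2|\ge\frac12\big(\frac{1-y}{1+y}\big)^2$.
\end{lem}

\begin{proof}
Let $f=e^{i\alpha}m^2$, with $\alpha$ chosen so that $\int fg=|r_2|$. Let $B$ be the automorphism of the disc with $B(f(iD_0))=0$ and $B(1)=1$. Since $|f(iD_0)|=y$, we have $|B'|\le(1+y)/(1-y)$ on the closed disc. On the unit circle, $\Rep(1-\xi)=|1-\xi|^2/2$. Therefore
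\[
\Rep(1-B(\xi))\le\Big(\frac{1+y}{1-y}\Big)^2\Rep(1-\xi)
\]
on the circle, and hence in the disc. It remains to show that $\int g\Rep H\le1/2$ for $H=B\circ f$.

Let $\ell(\omega)=D_0/(\pi(p+\omega^2))$. Since $H(iD_0)=0$, we have $\int\ell H=\int\ell H^2=0$, so $\int\ell(\Rep H)^2\le1/2$. Also
\[
\int\frac{(g-\ell)^2}\ell\,d\omega=\frac{p+1/2}{\sqrt2}-1<\frac12 .
\]
Apply the Cauchy--Schwarz inequality to $\int g\Rep H=\int(g-\ell)\Rep H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.diss}]
Let $\mathcal S$ be the left side of \eqref{dissA}, and put $\varrho=|r_2|$. Use \eqref{P1}, \eqref{P2}, Lemma~\ref{lem.symbol}, and then \eqref{P3} for $F_g-F_0$ and $F_0$:
\[
\mathcal S\ge\int\Big[(1-\varrho)|q|^2-C_0|r|^2+\sum_{l\ge1}\big(4|r_l-z^l|^2+\kappa y^l\big)\Big]dt .
\]
The term $l=1$ combines with $-C_0|r|^2$:
\[
4|r-z|^2+\kappa y-C_0|r|^2=\tfrac4p|r-pz|^2-py\ge-py .
\]
The terms $l\ge2$ contribute at least $4(\varrho-y)^2+\kappa y^2/(1-y)$. Further,
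\[
(1-\varrho)|q|^2\ge2D_0(1-y)^2q\cdot z-\frac{py(1-y)^4}{1-\varrho}.
\]
By \eqref{zid} with $j=2$,
\[
\mathcal S\ge\int\Big[py(1-2y)-\frac{py(1-y)^4}{1-\varrho}+4(\varrho-y)^2+\frac{\kappa y^2}{1-y}\Big]dt .
\]
Lemma~\ref{lem.harnack} and the bound $(1-y)(1+y)^2\le32/27$ give
\[
\frac{(1-y)^4}{1-\varrho}=(1-y)^3+\frac{(1-y)^3(\varrho-y)}{1-\varrho}\le(1-y)^3+\frac{64}{27}|\varrho-y| .
\]
Minimizing over $|\varrho-y|$, we see that the integrand is at least
\[
y^2\Big[p(1-3y+y^2)+\frac\kappa{1-y}-\Big(\frac{16p}{27}\Big)^2\Big].
\]
Now $1-3y+y^2\ge\frac34-2y$ and $1/(1-y)\ge4y$. So the first two terms in the bracket add up to at least $\min(3p/4,\,4\kappa-5p/4)>0.886$. Since $(16p/27)^2<0.867$, \eqref{dissA} follows.

For general $g$, \eqref{P1}, \eqref{P3}, and \eqref{zid} with $j=0$ give
\[
\int\frac{\nu^2d\gamma}{p+\nu^2}=\int\Big(|q|^2-\frac{py}{1-y}\Big)dt=\int\Big(|q-D_0z|^2+\frac{py^2}{1-y}\Big)dt\ge p\int y^2dt .
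\]
Our assumptions on $g$ imply $D_0-\pi g(\nu)\ge c\nu^2/(p+\nu^2)$, which proves \eqref{dissB}. If $\hat g\ge0$, then
\[
D_0^2-|F_g(\nu)|^2=\int_0^\infty\!\!\int_0^\infty\hat g(s)\hat g(s')\big(1-\cos\nu(s-s')\big)ds\,ds'\ge\frac{c\nu^2}{p+\nu^2}.
\]
Together with $\int|r|^2dt\le\int|F_g|^2d\gamma$, this proves \eqref{dissC}.
\end{proof}

\section{Global asymptotic stability of the incoherent state}\label{sec.asympt}

\begin{thm}\label{thm.asympt}
Assume (A), (B), or (C), and let $0\le K\le K_c^+$ be finite. Then $\cE_K=\{0\}$. For every $\rho^0\in\cP$,
\[
\|\rho(t)-\rho_u\|_*\to0\quad\text{and}\quad\|h(t)\|_\infty\to0\qquad\text{as }t\to\infty .
\]
\end{thm}

Lyapunov stability, for all $g$ and $W$, is part of Corollary~\ref{cor.ex} below.

\begin{proof}
In case (A), we rescale time so that $g$ has unit variance. Let $r\in\cE_K$, $q=\bA r$, and $z=m_q(\cdot,iD_0)$. The condition $K\le K_c^+$ gives, in cases (A), (B), and (C) respectively,
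\begin{equation}\label{sector}
D_0(q,r)\le\|r\|^2,\qquad D_0\|q\|^2\le(q,r),\qquad D_0^2\|q\|^2\le\|r\|^2 .
\end{equation}
Since $\bA$ is symmetric, $(q,\dot r)=\frac12\frac d{dt}(q,r)$.

For each $x$, apply the corresponding inequality of Theorem~\ref{thm.diss} to the input $q\one_{[t_0,t_1]}$. The integrand on its left side is nonpositive outside $[t_0,t_1]$, so we may restrict both sides to this interval. There, by Lemma~\ref{lem.resp} and \eqref{diff}, the truncation changes $r$, $\dot r$, and $z$ by at most $C\varpi_3(t-t_0)(\varpi_3*|q|)(t_0)$. Integrating in $x$ and using \eqref{sector}, we obtain
\begin{equation}\label{L4}
c\int_{t_0}^{t_1}\!\!\int_I|z|^4dx\,dt\le\|q(t_0)\|+\|q(t_1)\|+C(\varpi_3*\|q\|)(t_0).
\end{equation}
The right side is bounded, so $z\in L^4(\R\times I)$. Any limit of translates $r(\cdot+t_n)$ with $|t_n|\to\infty$ therefore has $z\equiv0$, and then $q\equiv0$ by \eqref{ric}. By Lemma~\ref{lem.comp}, $\|q(t)\|\to0$ as $t\to\pm\infty$.

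Now let $t_0\to-\infty$ and $t_1\to\infty$ in \eqref{L4}. We get $z\equiv0$, hence $q\equiv0$ and $r\equiv0$. The convergence of solutions follows from \eqref{conv}.
\end{proof}

\section{Stability of partially synchronized states}\label{sec.stab}

In this section, $g$, $W$, and $K$ are arbitrary. A set $Z\subset S_K$ is \emph{asymptotically stable} if for each $\epsilon>0$ there is $\delta>0$ with the following property. If $\rho^0\in\cP$ and $\dist(\rho^0,Z)<\delta$, then $\dist(\rho(t),Z)<\epsilon$ for all $t\ge0$, and $\dist(\rho(t),Z)\to0$.

\begin{thm}\label{thm.stab}
Let $Z\subset S_K$ be a nonempty compact set on which $\cF$ is constant. Suppose $Z$ has a closed $L^2$-neighborhood $\mathcal U$ in $\{|r|\le1\}$ such that $\mathcal U\cap S_K=Z$ and $\cF\ge\cF(Z)$ on $\mathcal U$. Then $Z$ is asymptotically stable.
\end{thm}

We first study the response near a constant input. We then show that $\cF$ decreases, up to a memory term, along slowly varying trajectories.

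\subsection{Preparation}

Fix $|q_0|\le Q$, and put $k=k_{q_0}$ and $\cK(s)=\int_s^\infty k$. By Lemma~\ref{lem.resp}(a), $\cK(0)=R'(q_0)$. This is a positive definite map of $\C=\R^2$.

\begin{lem}\label{lem.frozen}
There is $c>0$ such that, for bounded $v$ supported in $[t_0,t_1]$ and $Y=(\cK*v)(t_1)$,
\[
\int_{t_0}^{t_1}v\cdot(\cK*v)\,dt-\tfrac12Y\cdot\cK(0)^{-1}Y\ge c\int_{t_0}^{t_1}|k*v|^2dt .
\]
\end{lem}

\begin{proof}
By rotation, we may assume $q_0\ge0$. The functions $k_\pm(s)=\int e^{-\sigma s}(1\pm\beta^2)g\,d\omega$ are real, since $g$ is even. In the basis $1,i$ we have $k=\operatorname{diag}(k_-,k_+)$. With $\omega_0^2=4q_0^2+\nu^2$,
\[
\Theta_\pm(\nu):=\int_0^\infty\cK_\pm(s)\cos\nu s\,ds=\int f_\pm\,d\chi,\qquad f_\pm(\omega)=\frac{1\pm\beta^2}{\sigma^2+\nu^2}=\frac{1\pm\beta^2}{\omega_0^2-\omega^2}.
\]
By \eqref{chi}, $\Theta_\pm=\lim_{\epsilon\to0+}\int g(\omega)f_\pm(\omega+i\epsilon)d\omega$. Since $\int f_\pm(\omega+i\epsilon)d\omega=0$, we may replace $g$ by $g-g(\omega_0)$. This removes the poles, and dominated convergence gives
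\[
\Theta_\pm(\nu)=\int_\R\frac{g(\omega)-g(\omega_0)}{\omega_0^2-\omega^2}\,(1\pm\Rep\beta^2)\,d\omega .
\]
The first factor is nonnegative by unimodality, and the second is positive a.e. So $\Theta_\pm>0$. It is continuous in $(q_0,\nu)$. By Fatou's lemma, $\nu^2\Theta_\pm$ stays away from $0$ as $|\nu|\to\infty$, uniformly in $q_0$. Hence $\Theta_\pm\ge c/(1+\nu^2)$.

The Fourier transform of $k_\pm\one_{s>0}$ is $\int(1\pm\beta^2)(\sigma+i\nu)^{-1}d\chi$. By \eqref{chi} and $\Rep\sigma\ge b$, it is at most $C/(1+|\nu|)$. Plancherel's theorem now gives, for each finite $\R^2$-valued measure $\lambda$ with compact support,
\[
\tfrac12\iint d\lambda(t)\cdot\cK(|t-s|)\,d\lambda(s)\ge c\int_\R|k*\lambda|^2dt .
\]
Take $\lambda=v\,dt-\cK(0)^{-1}Y\delta_{t_1}$, and note that $k*\lambda=k*v$ for $t<t_1$.
\end{proof}

\subsection{The slow trajectories}

\begin{lem}\label{lem.slow}
There are $\eta,c,C>0$ with the following property. If $r\in\cE_K$ and $\|\dot r(t)\|_\infty\le\eta$ for all $t\le t_1$, then for all $t_0<t_1$,
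\begin{equation}\label{energy}
\cF(r(t_1))+c\int_{t_0}^{t_1}\|\dot r\|^2dt\le\cF(r(t_0))+C(\varpi_2*\|\dot r\|^2)(t_0).
\end{equation}
\end{lem}

\begin{proof}
Put $B=\varpi_3*\|\dot r\|^2$. We first assume $t_1-t_0\le3T$ and prove \eqref{energy} with $B(t_0)$ as the memory term. The constants $c,C$ will not depend on $T$, but $\eta$ will.

For each $x$, take $q_0=q(t_0,x)$ in Lemma~\ref{lem.frozen}. Put
\[
v=\dot q\,\one_{[t_0,t_1]},\qquad e=r-R(q),\qquad N^2=\int_{t_0}^{t_1}\|\dot r\|^2dt .
\]
Fix $\epsilon>0$, and take $\eta$ small in terms of $\epsilon$ and $T$. Apply Lemma~\ref{lem.resp}(a),(b) to $q$ and the constant $q(t)$, and then to $q$ and its small time translates. On $[t_0,t_1]$ we get
\[
|e+\cK*v|+|\dot r-k*v|\le C\epsilon\,\varpi_4*|v|+C\varpi_4*\big(|\dot q|\one_{(-\infty,t_0)}\big).
\]
The last term is at most $C\varpi_1(t-t_0)(\varpi_3*|\dot q|)(t_0)$. So the norm of the right side in $L^2([t_0,t_1]\times I)$, and its norm in $L^2(I)$ at $t_1$, are at most $C\zeta$, where $\zeta=\epsilon N+B(t_0)^{1/2}$.

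The function $E=\frac12(q,r)-\int_IP(q)$ satisfies
\[
\dot E=(\dot q,e),\qquad \cF(r)-E=\int_I\big(P^*(r)+P(q)-q\cdot r\big)dx\ge0 .
\]
We have $|e|\le C\eta$ and $|q-q_0|\le CT\eta$. By Taylor's formula, for small $\eta$ the last integrand is at most $\frac12e\cdot\cK(0)^{-1}e+\epsilon|e|^2$. Therefore, by Lemma~\ref{lem.frozen},
\begin{align*}
\cF(r(t_1))-\cF(r(t_0))&\le\int_{t_0}^{t_1}(v,e)\,dt+\tfrac12\big(e,\cK(0)^{-1}e\big)(t_1)+\epsilon\|e(t_1)\|^2\\
&\le-c\int_{t_0}^{t_1}\|k*v\|^2dt+C(N+\zeta)\zeta\le-\tfrac c2N^2+C(N+\zeta)\zeta .
\end{align*}
For a small fixed $\epsilon$, this is at most $-\frac c4N^2+CB(t_0)$, as claimed.

Now let $t_1-t_0$ be arbitrary. In each interval $[t_0+(2j-1)T,\,t_0+2jT]$, $j\ge1$, contained in $[t_0,t_1]$, choose a point $s_j$ at which $B$ does not exceed its average over that interval. These points cut $[t_0,t_1]$ into pieces of length at most $3T$. Moreover,
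\[
\sum_jB(s_j)\le\frac1T\int_{t_0}^{t_1}B\,dt\le\frac1T\Big(\int_{t_0}^{t_1}\|\dot r\|^2dt+(\varpi_2*\|\dot r\|^2)(t_0)\Big).
\]
Add the inequalities for the pieces, and fix $T$ large.
\end{proof}

Since $\cF$ is bounded, the hypothesis of the lemma implies $\int_{-\infty}^{t_1}\|\dot r\|^2<\infty$. So all limits of translates $r(\cdot+t_n)$ with $t_n\to-\infty$ lie in $S_K$. If the hypothesis holds for all $t_1$, the same is true for $t_n\to+\infty$.

For compact $Z\subset S_K$, we measure the distance from the history of $r$ to $Z$ by
\[
d_Z(r,t)=\inf_{r_*\in Z}\ \sup_{s\ge0}e^{-s}\|r(t-s)-r_*\| .
\]

\begin{proof}[Proof of Theorem~\ref{thm.stab}]
By Lemma~\ref{lem.comp}, for small $\epsilon>0$, the conditions $r\in\cE_K$ and $d_Z(r,t)\le\epsilon$ imply $r(t)\in\mathcal U$ and $\|\dot r(t)\|_\infty\le\eta$.

Suppose $r\in\cE_K$ and $d_Z(r,t)\le\epsilon$ for all $t\le0$. Its limits at $-\infty$ lie in $\mathcal U\cap S_K=Z$. Letting $t_0\to-\infty$ in \eqref{energy}, we get
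\[
\cF(r(0))+c\int_{-\infty}^0\|\dot r\|^2dt\le\cF(Z)\le\cF(r(0)).
\]
So $r$ equals an element of $Z$ for $t\le0$, and $d_Z(r,0)=0$.

Now let $\|\rho_n^0-\rho_{r_n^*}\|_*\to0$, where $\rho^0_n\in\cP$ and $r_n^*\in Z$. Extend $r_n$ by $r_n^*$ for $t<0$. By Lemma~\ref{lem.forget}, $\|\rho_n(t)-\Po(m_{q_n}(t))\|_*\to0$ uniformly in $t\ge0$. Thus Lemma~\ref{lem.comp} applies to any translates of the $r_n$.

The function $d_Z(r_n,\cdot)$ vanishes for $t<0$, is small at $0$, and is continuous for $t\ge0$. Suppose that for infinitely many $n$ it reaches $\epsilon$, for the first time at $t_n$. Then a limit $r$ of $r_n(\cdot+t_n)$ has $d_Z(r,t)\le\epsilon$ for $t\le0$ and $d_Z(r,0)=\epsilon$. We have just excluded this.

Hence $d_Z<\epsilon$ for all time when $\delta$ is small. As $\epsilon$ can be arbitrarily small, Lemma~\ref{lem.resp}(c) gives stability. Every element of $\Omega$ has $d_Z\le\epsilon$ at all times, so $\Omega\subset Z$. It remains to apply \eqref{conv}.
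\end{proof}

\subsection{Examples}

We call $W\ge0$ \emph{connected} if there is no $A\subset I$ with $0<|A|<1$ and $W=0$ a.e.\ on $A\times(I\setminus A)$. The twisted states in (c) below were studied in \cite{OWL} and, near $K_c^+$, in \cite{CM2}.

\begin{cor}\label{cor.ex}
(a) For every $W$ and $0\le K\le K_c^+$, the incoherent state is asymptotically stable.

(b) Let $W\ge0$ be connected. For every $K>K_c^+$, there is exactly one positive $r\in S_K$, and the circle $\{e^{i\phi}r\}$ is asymptotically stable.

(c) Let $W(x,y)=G(x-y)$, with $G$ even and $1$-periodic. Suppose $\mu_{max}>0$ has eigenspace spanned by $e^{\pm2\pi inx}$ for some $n\ge1$. For every $K>K_c^+$, let $s_*>0$ solve $s_*=R(K\mu_{max}s_*/2)$. Then both circles $\{s_*e^{i(\phi\pm2\pi nx)}\}$ are asymptotically stable.
\end{cor}

\begin{proof}
(a) We have $P^*(r)\ge|r|^2/(2D_0)$, so $\cF\ge0$. Also $D_0q\cdot R(q)>|R(q)|^2$ for $q\ne0$. Together with $D_0\bA\le1$, this gives $S_K=\{0\}$. Apply Theorem~\ref{thm.stab}.

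(b) Let $r\ne0$ be a minimizer of $\cF$. Since $\cF(|r|)\le\cF(r)$, the function $|r|$ is also a minimizer and lies in $S_K$. Connectedness shows that $|r|>0$ a.e., and then that $r$ has constant phase.

For any positive $r\in S_K$, put $q=\bA r$ and $V=q/r=R^{-1}(r)/r$. For real $v$,
\begin{equation}\label{ground}
\big((V-\bA)v,v\big)=\frac K4\iint W(x,y)r(x)r(y)\Big(\frac{v(x)}{r(x)}-\frac{v(y)}{r(y)}\Big)^2dx\,dy\ge0,
\end{equation}
with equality only for $v\in\R r$. As in \cite{BO}, we apply this to two positive solutions $r,r'$, each with the other as $v$, and get $\int(V-V')(r^2-r'^2)\le0$. Since $R^{-1}(s)/s$ is strictly increasing, $r=r'$.

The Hessian is $V-\bA$ on imaginary perturbations and $1/R'(q)-\bA$ on real ones, and $1/R'(q)>V$. By \eqref{ground}, its kernel is $\R\,ir$. Apply Lemma~\ref{lem.steady}(c) and Theorem~\ref{thm.stab}.

(c) With $a=K\mu_{max}/2>1/D_0$, write
\[
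\cF(r)=\int_I\big(P^*(r)-\tfrac a2|r|^2\big)dx+\tfrac12\big((a-\bA)r,r\big).
\]
The integrand is minimal exactly when $|r|=s_*$. The second term is nonnegative and vanishes exactly on the eigenspace. So the minimizers are the two circles.

At a minimizer $r$, a vector $v$ in the kernel of the Hessian lies in the eigenspace and satisfies $r\cdot v\equiv0$, because $1/R'(as_*)>a$. This forces $v\in\R\,ir$. We conclude as in (b).
\end{proof}

\section{The global bifurcation}\label{sec.bif}

Assume $\mu_{max}>0$. Let $\Pi$ be the orthogonal projection onto $\ker(\bW-\mu_{max})$, and let $w_{max}$ be a real eigenfunction of unit norm in this space. Put
\[
\Gamma=\frac{\pi^3g(0)^4\mu_{max}^3}{-g''(0)} .
\]

\begin{thm}\label{thm.bif}
Assume (A), (B), or (C). There is $K_*>K_c^+$ such that the following holds for $K\in(K_c^+,K_*)$.
\begin{itemize}
\item[(a)] For every $\rho^0\in\cP$, either $\|\rho(t)-\rho_u\|_*\to0$ or $\dist(\rho(t),S_K\setminus\{0\})\to0$. The second alternative holds for a residual set of $\rho^0$.
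\item[(b)] The order parameter of each nonzero steady state has the form
\[
h=\sqrt{K-K_c^+}\,\big(w+o(1)\big),\qquad\Pi(|w|^2w)=\Gamma w,\quad w\ne0 .
\]
The error is uniform over these states, in $L^\infty(I)$, as $K\downarrow K_c^+$.
\item[(c)] If $\mu_{max}$ is simple, then $S_K\setminus\{0\}$ is a single asymptotically stable circle, with
\[
h=e^{i\phi}\Big(\frac{\Gamma\,(K-K_c^+)}{\int_Iw_{max}^4dx}\Big)^{1/2}w_{max}+o\big(\sqrt{K-K_c^+}\big).
\]
Its basin of attraction is open and dense in $\cP$.
\end{itemize}
\end{thm}

The statements about generic data rest on the next theorem, which needs none of (A)--(C). We prove it last.

\begin{thm}\label{thm.meagre}
For every $K>K_c^+$, the set of $\rho^0\in\cP$ for which $\|h(t)\|_\infty\to0$ is meagre in $\cP$.
\end{thm}

\subsection{Convergence to steady states}

\begin{proof}[Proof of Theorem~\ref{thm.bif}]
By Theorem~\ref{thm.asympt} and Lemma~\ref{lem.comp},
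\begin{equation}\label{small}
\sup_{r\in\cE_K}\ \sup_t\big(\|r(t)\|_\infty+\|\dot r(t)\|_\infty\big)\to0\qquad\text{as }K\downarrow K_c^+ .
\end{equation}
In particular, all steady states are small. Apply the Lyapunov--Schmidt reduction in $L^\infty$ to $q=\bA R(q)$. By \eqref{R}, $q=v+O(|v|^3)$, where $v=\Pi q$ solves
\[
\Big(\frac K{K_c^+}-1\Big)v=-\frac\pi4K\mu_{max}\,g''(0)\,\Pi(|v|^2v)+O(|v|^5).
\]
Pairing with $v$ shows that $|v|^2\asymp K-K_c^+$ for all nonzero solutions. Rescaling and using $h=2q/K$, we obtain (b). In particular, $0$ is isolated in $S_K$.

If $\mu_{max}$ is simple, then $v=\alpha w_{max}$. The reduced equation commutes with rotations and with conjugation. So it reads $\alpha f(|\alpha|^2,K)=0$, with $f$ real and smooth and $\partial_1f(0,K_c^+)\ne0$. Hence there is exactly one circle of nonzero solutions. By Lemma~\ref{lem.steady}(a), it is the set of minimizers of $\cF$. By Theorem~\ref{thm.stab}, it is asymptotically stable. Continuous dependence on $\rho^0$ shows that its basin is open.

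Next we prove that $\Omega\subset S_K$ for every solution. By \eqref{small}, we can choose $K_*$ so that \eqref{energy} holds for all $r\in\cE_K$ and all $t_0<t_1$. Suppose $\Omega$ contains a nonconstant trajectory. By \eqref{energy}, its limits at $-\infty$ and at $+\infty$ are steady states in $\Omega$ with different energies. By Lemma~\ref{lem.steady}(b), there is a value $E_*\notin\cF(S_K)$ strictly between them. Split $S_K$ into the compact sets $Z_-$ and $Z_+$ on which $\cF<E_*$ and $\cF>E_*$ respectively. By Lemma~\ref{lem.comp}, there is $\epsilon>0$ such that, for $r\in\cE_K$,
\begin{equation}\label{lowhigh}
\begin{aligned}
d_{Z_-}(r,t)\le\epsilon&\ \Longrightarrow\ \cF(r(t))+C(\varpi_2*\|\dot r\|^2)(t)<E_*,\\
d_{Z_+}(r,t)\le\epsilon&\ \Longrightarrow\ \cF(r(t))>E_* .
\end{aligned}
\end{equation}

For the given solution of \eqref{MF}, call a time \emph{low} if $d_{Z_-}<\epsilon$ and \emph{high} if $d_{Z_+}<\epsilon$. Both kinds of times occur arbitrarily late. There is also $T$ such that every sufficiently late interval of length $T$ contains a low or a high time. Indeed, otherwise some element of $\Omega$ would have $d_{S_K}\ge\epsilon$ at all times, although its translates accumulate on $S_K$.

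Hence there are low times $t_n\to\infty$ followed by high times in $[t_n,t_n+2T]$. A limit of $r(\cdot+t_n)$ then satisfies the first line of \eqref{lowhigh} at $0$ and the second line at some $t_1\ge0$. This contradicts \eqref{energy}.

So $\Omega\subset S_K$. The limit set of $r(t)$ in $L^2$ is connected, and $0$ is isolated in $S_K$. Thus $\Omega=\{0\}$ or $\Omega\subset S_K\setminus\{0\}$, and \eqref{conv} gives the dichotomy in (a). The remaining claims follow from Theorem~\ref{thm.meagre}, since $\cP$ is a complete metric space.
\end{proof}

\subsection{Generic synchronization}

\begin{proof}[Proof of Theorem~\ref{thm.meagre}]
Choose $\lambda_0>0$ with $D(\lambda_0)K\mu_{max}=2$. The operator $1-D(\lambda)\bA$ is invertible outside a discrete subset of $\{\Rep\lambda>0\}$, and $D(\lambda)\to0$ at infinity. So there are $0<\lambda_1<\lambda_0<\lambda_2$ such that the inverse is bounded on both lines $\Rep\lambda=\lambda_j$. For $f:[0,\infty)\to L^2(I)$, extended by zero to $t<0$, put
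\[
\|f\|_\tau^2=\int_0^\infty\sum_{j=1,2}e^{-2\lambda_j(t-\tau)}\|f(t)\|^2dt,\qquad
\ell_\tau(f)=\int_0^\infty e^{-\lambda_0(t-\tau)}(f(t),w_{max})\,dt .
\]
There is $C_1\ge1$, independent of $\tau$, such that $|\ell_\tau(f)|\le C_1\|f\|_\tau$. By the Laplace transform, we may also assume that, for bounded $v$ and $f$,
\begin{equation}\label{volt}
v=\hat g*\bA v+f\quad\Longrightarrow\quad\|v\|_\tau\le C_1\|f\|_\tau,\quad\ell_\tau(f)=0 .
\end{equation}
Fix $\epsilon_1>0$ with $4C_1^2\epsilon_1<e^{-\lambda_0}$. Take $\delta$ from Lemma~\ref{lem.resp}(b) with $\epsilon=\epsilon_1/(2Q)$.

Suppose the set in the theorem is not meagre. Then, for some $T$, the closed set
\[
\{\rho^0:\ \|q(t)\|_\infty\le\delta\text{ for all }t\ge T\}
\]
has an interior point. By density, we may take this point to satisfy $\inf\rho^0>0$ and
\[
2\pi g\rho^0=g+2\Rep\sum_{k=1}^n\varphi_k(\omega,x)e^{-ik\theta},
\]
where the $\varphi_k$ are step functions of $x$ with values in $C_c^\infty(\{g>0\})$. From now on, constants may depend on $\rho^0$ and $T$. Put $q=0$ for $t<0$, and let $c_k(t,\omega,x)$ be the Taylor coefficients of $\xi\mapsto M_{0,t}(\xi;\omega)$. Then
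\[
r=\cN[q]+\sum_{k=1}^n\int c_k\,d\chi_{\varphi_k}.
\]

For bounded $\psi(\omega,x)$ and small $\epsilon$, let $r^\epsilon,q^\epsilon,c_k^\epsilon$ correspond to the initial density $\rho^0+\frac\epsilon\pi\Rep(\psi e^{-i\theta})$. Then $v=(r^\epsilon-r)/\epsilon$ satisfies
\[
v=\hat g*\bA v+e+f^\epsilon,\qquad f^\epsilon=\int g\psi c_1^\epsilon\,d\omega ,
\]
which defines $e$. We claim that, for some $\tau$ and $C$ independent of $\psi$ and $\epsilon$,
\begin{equation}\label{err}
\|e(t)\|\le(\epsilon_1+C\one_{t\le\tau})(\varpi_2*\|v\|)(t).
\end{equation}
The contribution of $\cN[q^\epsilon]-\cN[q]$ is covered by Lemma~\ref{lem.resp}(a),(b). For $c_k^\epsilon-c_k$, use Cauchy's formula on $|\xi|=1/2$, and subtract from \eqref{diff} the same identity with initial point $0$. Solutions with the same input, starting at $\xi$ and at $0$, differ at time $s$ by at most $Cb^{-1}e^{-bs}$. So the exponents in the two factors $G(t,s)$ differ by at most $Cb^{-2}e^{-bs}$, and the two kernels differ by at most $Cb^{-3}e^{-bt}$. By \eqref{chi}, these terms contribute at most
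\[
C\varpi_4(t)\int_0^t\|v\|\,ds\le C\varpi_2(t)(\varpi_2*\|v\|)(t).
\]
This proves \eqref{err}.

Gronwall's inequality on $[0,\tau]$ and \eqref{err} give $\|e\|_\tau\le\epsilon_1\|v\|_\tau+C\|f^\epsilon\one_{[0,\tau]}\|_\tau$. Combining this with \eqref{volt}, we obtain
\begin{equation}\label{obstr}
|\ell_\tau(f)|\le2C_1^2\epsilon_1\|f\|_\tau+C\|f\one_{[0,\tau]}\|_\tau
\end{equation}
for $f=f^\epsilon$. Since $|c_1^\epsilon|\le1$, we may let $\epsilon\to0$. So \eqref{obstr} holds for all $f_\psi=\int g\psi c_1d\omega$. It fails for $f=w_{max}\one_{[\tau,\tau+1]}$, by the choice of $\epsilon_1$. We therefore reach a contradiction once we show that the $f_\psi$ are dense for $\|\cdot\|_\tau$.

Let $\phi$ be an element of the dual space, so that $\int e^{2\lambda_1t}\|\phi\|^2dt<\infty$, and suppose $\iint\phi f_\psi\,dxdt=0$ for all $\psi$. For a.e.\ $x$, the $H^\infty$ function
\[
\Phi(\omega)=\int_0^\infty\phi(t,x)c_1(t,\omega,x)\,dt
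\]
vanishes on the interval $\{g>0\}$, and hence identically. We have $c_1=e^{i\omega t-2L(t,\omega)}$, where $L$ is as in Lemma~\ref{lem.planch}. Here $\Rep L\ge0$, and $\|L(t,\cdot)\|_{H^2}\le Ct^{3/2}$ by \eqref{mH2}. By the Paley--Wiener theorem,
\[
c_1=e^{i\omega t}+\int_t^\infty A(t,s)e^{i\omega s}ds,\qquad\|A(t,\cdot)\|_{L^2}\le Ct^{3/2}.
\]
Thus $\Phi\equiv0$ means $\phi(s)+\int_0^sA(t,s)\phi(t)dt=0$. This is a homogeneous Volterra equation with a locally square integrable kernel, so $\phi=0$.
\end{proof}

\subsection{Example}

Let $g$ be Gaussian. The small-world graphon equals $1-\mathsf p$ when $x$ and $y$ are within distance $\mathsf r$ on the circle $\R/\mathbb Z$, and equals $\mathsf p$ otherwise, where $\mathsf p,\mathsf r\in(0,1/2)$. Its eigenvalues are
\[
\mu_0=2\mathsf r+\mathsf p-4\mathsf p\mathsf r,\qquad\mu_{\pm k}=(1-2\mathsf p)\frac{\sin2\pi k\mathsf r}{\pi k},\quad k\ge1 .
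\]
Here $\mu_{max}=\mu_0$ is simple, and $K_c^-=2/(\pi g(0)\min_k\mu_k)$. By Theorem~\ref{thm.asympt}, every solution converges to $\rho_u$ for $K\in[K_c^-,K_c^+]$. Slightly above $K_c^+$, an open dense set of initial densities converges to the spatially homogeneous synchronized circle. By Corollary~\ref{cor.ex}(b), this circle is asymptotically stable for all $K>K_c^+$.

For negative $K$, the operator $-\bW$ is indefinite, and its norm exceeds its largest eigenvalue. So only hypothesis (A) applies. Slightly below $K_c^-$, every solution approaches the set of steady states, and a generic solution approaches the nonzero ones. If $\min_k\mu_k$ is attained only at $k=\pm n$, then the $\pm n$-twisted states are asymptotically stable for all $K<K_c^-$.

\end{document}
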